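# Stability and drift of wave-pinned pulses under weak source and loss

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the wave-pinning model of cell polarisation with source and loss terms of strength $\varepsilon$ and diffusion ratio $\delta$. Verschueren and Champneys found by formal asymptotics that its pulse turns into a pair of fronts as $\varepsilon\to0$. They left open a matching constant, the joint limit in $\delta$ and $\varepsilon$, and stability. Here the pulse is constructed for small $\varepsilon\delta$, and the Maxwell curve is shown to be an exact edge of the limiting localisation region. The main result is a sharp stability criterion, valid uniformly for $0<\varepsilon\le1$ at small $\delta$, in which the signs of two scalar indices give the exact number of unstable eigenvalues. For the original kinetic parameters the pulse is nonlinearly stable throughout this range. Above an explicit deactivation rate, however, it is unstable for all $\varepsilon$ below a threshold asymptotically proportional to $\delta$. We compute this threshold and show that travelling pulses bifurcate there.

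**Key words:** Reaction-diffusion systems. Wave pinning. Singular perturbation. Drift instability.

**AMS subject classifications.** 35B25, 35B32, 35B35, 35K57.

## 1 Introduction

A polarised cell holds a patch of active Rho-GTPase on one part of its membrane. In the wave-pinning mechanism of Mori *et al.* [1], the patch is bounded by fronts that stall because the total amount of protein is fixed. Since proteins are also made and degraded, one should ask whether such a patch survives slow turnover.

Verschueren and Champneys [2] posed this question for the system

$$
u_t=\delta u_{xx}+F-\varepsilon\theta u,\qquad v_t=v_{xx}-F+\varepsilon\alpha, \tag{1}
$$

$$
F=\psi(u)v-\eta u,\qquad \psi(u)=1+\frac{\gamma u^2}{1+u^2},
$$

where $u$ and $v$ are the active and inactive concentrations. We take $x\in\mathbb R$. They showed formally that, as $\varepsilon\to0$, the pulse becomes two fronts joined by a slowly varying core and tails. The level $R_0$ at which the fronts form was found numerically, and stability was inferred from simulations.

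Later work has described the snaking structure of (1) [3]. The simulations of Liu *et al.* [4] gave static patterns, which moved once feedback from actin was added. Brauns *et al.* [5] and Weyer *et al.* [6] developed a formal theory of periodic patterns in nearly conservative systems. It contains the equal-area rule for the front level, the splitting of plateaux at a fold, and the growth rates of the real modes responsible for coarsening. For $\varepsilon=0$ on a bounded interval, stability of a single front is proved in [7, 8].

There is also a classical theory for activator–inhibitor systems. It covers the existence of standing pulses [9], the singular limit eigenvalue problem (SLEP) [10], and breathing and drift instabilities [11, 12]. For mesas of Brusselator type, breathing is analysed asymptotically in [13], and stability with a quasi-static inhibitor in [14]. Our steady problem is of this classical kind, and we borrow the SLEP decomposition. The stability problem differs, because near-conservation puts $u_t$ into the equation for the slow variable. It must also be controlled for every ratio $\varepsilon/\delta\in(0,\infty)$.

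The purpose of this paper is to solve that stability problem. Section 2 describes the limiting pulse, and Section 3 treats existence and non-existence. Section 4 proves the stability criterion, Theorem 2. Section 5 turns it into explicit thresholds, and Section 6 concludes. The resolvent estimates are given in Appendix A.

## 2 Fronts and plateaux in the singular limit

Put $u_0=\alpha/\theta$ and

$$
s=\varepsilon\theta,\quad \nu=\sqrt{s\delta},\quad \beta=1-\delta,\quad X=\sqrt s\,x,\quad T=st,\quad R=\delta u+v .
$$

Then (1) is exactly

$$
s\,u_T=\nu^2u_{XX}+f(u,R),\qquad (R+\beta u)_T=R_{XX}-(u-u_0), \tag{2}
$$

where

$$
f=\psi(u)\,(R-g(u)),\qquad g(u)=\delta u+(\eta+s)w(u),\qquad w(u)=u/\psi(u).
$$

The homogeneous equilibrium is $(u_0,R_\infty)$, with $R_\infty=g(u_0)$. A *pulse* is a non-constant steady state with $u,v\ge0$ that tends to this equilibrium as $X\to\pm\infty$.

On $u>0$, the derivative $w'$ decreases until $u^2=3/(1+\gamma)$ and then increases. Its minimum is $(8-\gamma)/(8+8\gamma)$. We assume throughout that

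$$
0\le\delta<\min\Big\{1,\ \frac{(\eta+s)(\gamma-8)}{8(1+\gamma)}\Big\}.
$$

Then $g$ has one local maximum $R_{\max}$ and one local minimum $R_{\min}$. Let $h_-$ and $h_+$ be the inverses of its lower and upper increasing branches. The function

$$
J(R)=\int_{h_-(R)}^{h_+(R)}f(u,R)\,du
$$

satisfies $J'=\int\psi\,du>0$ and $J(R_{\min})<0<J(R_{\max})$. Let $R_0$ be its unique zero, the Maxwell point. Write $u_\pm=h_\pm(R_0)$ and $\Delta=u_+-u_-$. There is a decreasing front $U$ with

$$
U''+f(U,R_0)=0,\qquad U(\mp\infty)=u_\pm,\qquad U(0)=\tfrac12(u_++u_-).
$$

Away from the fronts, the limiting steady equation is $R''=h_\pm(R)-u_0$. We impose the following condition.

**(H)** The point $u_0$ lies on the lower branch, with $g'(u_0)>0$ and $u_0>u_-$, and

$$
\tfrac12P^2:=\int_{R_0}^{R_\infty}(u_0-h_-)\,dR<\int_{R_{\min}}^{R_0}(h_+-u_0)\,dR .
$$

The inequality says that the core does not reach the fold. Take $P>0$, define $R_c\in(R_{\min},R_0)$ by $\int_{R_c}^{R_0}(h_+-u_0)\,dR=P^2/2$, and put $u_c=h_+(R_c)$. Set

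$$
p(R)=\begin{cases}\big(2\int_{R_c}^R(h_+-u_0)\big)^{1/2},&R_c\le R\le R_0,\\[2pt] \big(2\int_R^{R_\infty}(u_0-h_-)\big)^{1/2},&R_0\le R<R_\infty,\end{cases}
\qquad \ell=\int_{R_c}^{R_0}\frac{dR}{p(R)} .
$$

The limiting pulse is given by $|X|=\int_{R_c}^{\bar R}dR/p$, with $\bar u=h_+(\bar R)$ for $|X|<\ell$ and $\bar u=h_-(\bar R)$ for $|X|>\ell$. Thus

$$
\bar R''=\bar u-u_0,\qquad \bar R(\ell)=R_0,\qquad \bar R'(\ell)=P .
$$

At $\delta=0$, the function $g$ is a multiple of $w$. So $u_\pm$ then depend only on $\gamma$, and (H) only on $\gamma$ and $u_0$.

## 3 Existence of localised states

**Theorem 1.** *Let the parameters range over a compact set, on which $\delta$ and $\varepsilon$ may vanish. The following hold at the points of this set where $\nu>0$ is sufficiently small.*

*(a) If (H) holds on the set, there is an even pulse $(u,R)$, depending continuously on the parameters. There are points $\ell_\nu$ such that, uniformly as $\nu\to0$, we have $\ell_\nu-\ell\to0$, $\|R-\bar R\|_{C^1}\to0$ and*

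$$
u(X)=h_\pm(\bar R(X))-u_\pm+U\big((X-\ell_\nu)/\nu\big)+o(1). \tag{3}
$$

*The upper sign applies on $[0,\ell_\nu]$ and the lower sign on $[\ell_\nu,\infty)$.*

*(b) If $u_0<u_-$ on the set, there is no pulse.*

At $\varepsilon=0$, part (a) identifies the constants $R_0$ and $|X^*|=\ell$ of [2]. Condition (H) holds whenever $u_0$ is slightly above $u_-$, so $u_0=u_-$ is an exact edge of the limiting localisation region. At $\delta=0$ this edge is independent of $\varepsilon$, in agreement with a numerical observation in [2].

Below, $c$ and $C$ denote positive constants independent of $\nu$.

### 3.1 Construction of the pulse

With $y=X/\nu$, steady states solve

$$
u_y=q,\quad q_y=-f(u,R),\quad R_y=\nu p,\quad p_y=\nu(u-u_0).
$$

We regard $\nu$ as independent of the parameters in $f$. The system is reversible, with fixed plane $\Sigma=\{q=p=0\}$.

At $\nu=0$ the manifolds $\mathcal M_\pm=\{q=0,\ u=h_\pm(R)\}$ are normally hyperbolic, since $f_u=-\psi g'<0$ on them. By Fenichel's theorem [15], their compact pieces persist smoothly in $\nu$, together with their stable and unstable fibres. The reduced flow is $R'=p$, $p'=h_\pm(R)-u_0$.

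The equilibrium $O$ is a saddle of the reduced flow on $\mathcal M_-$. Its two-dimensional unstable manifold $W^u(O)$ is the union of the unstable fibres over its slow unstable curve. In the limit, this curve passes through $(R,p)=(R_0,-P)$.

Near the front $U(-y)$, the manifolds $W^u(\mathcal M_-)$ and $W^s(\mathcal M_+)$ are the zero sets of $q^2/2+\int_{h_\mp(R)}^uf\,du$. These two functions differ by $J(R)$. Now $J'(R_0)\ne0$, and $R$ is a coordinate on the slow unstable curve because $P\neq0$. Hence $W^u(O)$ meets $W^s(\mathcal M_+)$ transversally along the front.

By (H), the reduced orbit $\Gamma\subset\mathcal M_+$ through $(R_0,-P)$ reaches $(R_c,0)$ after time $\ell$. We use the exchange lemma [16, 17] in the following form. Suppose that a two-dimensional invariant manifold, smooth in $\nu$, meets $W^s(\mathcal M_+)$ transversally at $\nu=0$, over a point of a non-stationary reduced orbit $\Gamma$. Then, near any later point of $\Gamma$, it contains a piece that converges in $C^1$ to the union of the local unstable fibres over $\Gamma$.

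Over $(R_c,0)$, the tangent plane of this union is spanned by $(0,0,0,1)$ and $(1,\sqrt{-f_u},0,0)$. It is therefore transverse to $\Sigma$. So $W^u(O)$ meets $\Sigma$ transversally for small $\nu$, and reflection gives an even homoclinic orbit. Transversality gives continuous dependence on the parameters.

The orbit follows the two slow arcs and the front, approaching and leaving the slow manifolds along their fibres. This gives the stated limits, with $\ell_\nu$ defined by $u(\ell_\nu)=U(0)$. Both $u$ and $v=R-\delta u$ are bounded below by positive constants on the singular orbit, so they remain positive. This proves (a).

### 3.2 The edge of the localisation region

Suppose that (b) fails along a sequence with $\nu\to0$ and convergent parameters.

We first bound the pulses. If $\sup R>R_\infty$, let $X_0$ be a maximum point of $R$. Then $u(X_0)\le u_0$, and $R''\ge-u_0$ gives $R(X)\ge R(X_0)-u_0(X-X_0)^2/2$. Also $f\ge R-Cu$, so $-\nu^2u''+Cu\ge R$. Convolution with the Green's function gives

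$$
Cu_0\ge Cu(X_0)\ge R(X_0)-O(\nu^2).
$$

Thus $R$ is uniformly bounded. At a maximum of $u$ we have $g(u)\le R$, so $u$ is bounded too. Hence $R''$, $R'$ and $\nu u'$ are bounded.

Rescaling by $\nu$ about any sequence of points therefore gives, along a subsequence, a bounded solution of $V''+f(V,\hat R)=0$ with $\hat R$ constant. Any such solution satisfies $\hat R\le g(\inf V)$. Rescaling about $X_0$, where $V(0)\le u_0$, shows that

$$
\sup R\le R_\infty+o(1)<R_0 .
$$

Next fix a small $d>0$, and suppose that $|u-h_-(R)|=d$ somewhere. Rescale about the first such point. The limit $V$ stays within $d$ of the saddle $h_-(\hat R)$ for $y\le0$, so it is a non-constant orbit on the unstable manifold. Consequently

$$
\tfrac12V'^2=-\int_{h_-(\hat R)}^Vf(u,\hat R)\,du .
$$

The right-hand side is positive for all $V\ne h_-(\hat R)$, because its only other possible local minimum is $-J(\hat R)>0$. So $V$ is unbounded, a contradiction.

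It follows that $u$ stays in an interval on which $g'\ge c$. Then $\phi=u-u_0$ and $r=R-R_\infty$ solve a linear system

$$
-\nu^2\phi''+k(X)\phi=\psi(u)r,\qquad r''=\phi,\qquad c\le k\le C .
$$

Here $r\not\equiv0$, so we may normalise so that $r(X_1)=\max|r|=1$. Then $|\phi|\le C$ and $|r'|\le C$, whence $r\ge1-C|X-X_1|$. The Green's function of $-\nu^2\partial_X^2+k$ is positive, has mass at least $c$, and decays exponentially on the scale $\nu$. Hence $r''(X_1)=\phi(X_1)\ge c-C\nu>0$, which is impossible at a maximum. ∎

## 4 Stability analysis

From now on we fix $\gamma,\eta,\alpha,\theta$ such that (H) holds at $\delta=0$. It then holds for all small $\delta$ and all $\varepsilon\in[0,1]$.

Perturbations $(\phi,r)\exp(\Lambda T)$ of the pulse satisfy

$$
(s\Lambda-L)\phi=\psi r,\qquad -r''+\Lambda r+\mu\phi=0, \tag{4}
$$

where $L=\nu^2\partial_X^2+f_u(u,R)$ and $\mu=1+\beta\Lambda$. We work on $X>0$. Even perturbations ($j=e$) have Neumann conditions at $X=0$, and odd ones ($j=o$) have Dirichlet conditions.

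### 4.1 Two stability indices

Define

$$
n(X)=\frac1{g'(\bar u(X))},\qquad \kappa=\frac\Delta P,\qquad b=\frac{\int_{\mathbb R}U'^2\,dy}{\int_{u_-}^{u_+}\psi\,du},\qquad \sigma=\frac bP\sqrt{\frac{\varepsilon\theta}{\delta}} .
$$

The function $n$ lies between positive constants. Let $r_j(X;\Lambda)$ be the continuous, decaying solution of

$$
r''=(\Lambda+\mu n)r\quad(X\ne\ell),\qquad r(\ell)=1,
$$

with the boundary condition of parity $j$. Put

$$
D_j(\Lambda)=r_j'(\ell-)-r_j'(\ell+)=\int_0^\infty\big(|r_j'|^2+(\Lambda+\mu n)|r_j|^2\big)dX . \tag{5}
$$

For real $\Lambda\ge0$, this is the minimum of the integral over $H^1$ functions with $r(\ell)=1$, and with $r(0)=0$ if $j=o$.

Let $\rho=1+\beta n$. Let $\mathcal A$ be the positive definite self-adjoint operator $\rho^{-1}(-\partial_X^2+n)$ in $L^2(\rho\,dX)$, with an additional Dirichlet condition at $\ell$. Then $r_j(\cdot;\Lambda)=\mathcal A(\mathcal A+\Lambda)^{-1}r_j(\cdot;0)$. Green's identity gives

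$$
D_j(\Lambda)-D_j(0)=\Lambda\int_0^\infty\rho\,r_j(X;\Lambda)\,r_j(X;0)\,dX=\Lambda\int\frac{t\,dN_j(t)}{t+\Lambda}, \tag{6}
$$

where $N_j$ is the finite positive spectral measure of $r_j(\cdot;0)$. In particular, $\operatorname{Re}D_j\ge D_j(0)>0$ and $D_j=o(|\Lambda|)$ in the closed right half-plane.

Write $D_j(i\omega)=A_j(\omega)+i\omega M_j(\omega)$, so that

$$
A_j=D_j(0)+\int\frac{t\omega^2\,dN_j}{t^2+\omega^2},\qquad M_j=\int\frac{t^2\,dN_j}{t^2+\omega^2}=\int_0^\infty\rho|r_j|^2dX .
$$

Thus $A_j$ is strictly increasing in $\omega\geq 0$, and $M_j$ decreases to zero. On $(\ell,\infty)$ we have $1=|r_j(\ell)|^2\le2\|r_j\|\,\|r_j'\|$. Therefore

$$
A_jM_j\ge\tfrac14, \tag{7}
$$

and $A_j\to\infty$ as $\omega\to\infty$.

Differentiating $\bar R''=\bar u-u_0$ shows that $r_o(\cdot;0)=\bar R'/P$. This function is admissible for the even minimisation but is not its minimiser. Hence

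$$
D_e(0)<D_o(0)=\kappa . \tag{8}
$$

It follows that the equation

$$
A_j(\omega)=\kappa\,\frac{1-\beta\sigma\omega^2}{1+\sigma^2\omega^2} \tag{9}
$$

has exactly one root $\omega_j\ge0$, since its right-hand side is non-increasing. We have $\omega_o=0<\omega_e$. The two indices are

$$
\boxed{\,I_j=1-\frac{(1+\sigma^2\omega_j^2)\,M_j(\omega_j)}{\kappa(\beta+\sigma)},\qquad j=e,o.\,} \tag{10}
$$

They are determined by the limiting pulse and $\sigma$. By (9), $1+\sigma^2\omega_j^2\le\kappa/D_j(0)$. So they are continuous in the parameters and in $\sigma\in[0,\infty]$, with $I_j=1$ at $\sigma=\infty$.

### 4.2 The limiting eigenvalue problem

The eigenvalues will be approximated by the zeros of

$$
E_j(\Lambda)=\sigma\Lambda-1+\frac{\kappa(1+\beta\Lambda)}{D_j(\Lambda)} .
$$

**Lemma 1.** *Let $0\le\sigma<\infty$, and count zeros in $\operatorname{Re}\Lambda\ge0$ with multiplicity.*

*(a) If $I_o>0$, the only zero of $E_o$ is a simple zero at $0$. If $I_o<0$, there is exactly one more, and it is real and positive.*

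*(b) If $I_e>0$, then $E_e$ has no zeros. If $I_e<0$, it has exactly two, both with positive real part.*

*Proof.* (a) By (6) and (8),

$$
\frac{D_oE_o}{\Lambda}=\kappa(\beta+\sigma)-\int t\Big(\frac{1+\sigma t}{t+\Lambda}-\sigma\Big)dN_o(t). \tag{11}
$$

The imaginary part of the right-hand side vanishes only for real $\Lambda$. On $[0,\infty)$ the right-hand side has positive derivative, starts at $\kappa(\beta+\sigma)I_o$, and is eventually positive.

(b) The zeros of $E_e$ are those of

$$
\Phi(\Lambda)=\kappa\,\frac{1+\beta\Lambda}{1-\sigma\Lambda}-D_e(\Lambda).
$$

By (9), $\operatorname{Re}\Phi(i\omega)$ is positive for $|\omega|<\omega_e$ and negative for $|\omega|>\omega_e$. Moreover

$$
\operatorname{Im}\Phi(\pm i\omega_e)=\pm\frac{\kappa\omega_e(\beta+\sigma)}{1+\sigma^2\omega_e^2}\,I_e .
$$

Apply the argument principle to a large right half-disc, traversing the imaginary axis downwards.

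If $\sigma>0$, then $\operatorname{Re}\Phi<0$ on the arc. The image of the contour meets the imaginary axis only at $\Phi(\pm i\omega_e)$, so its winding number is $-\operatorname{sgn}I_e$. There is one simple pole, at $1/\sigma$. Hence there are $1-\operatorname{sgn}I_e$ zeros.

If $\sigma=0$, there is no pole, and $\Phi\sim\kappa\beta\Lambda$ on the arc. The arc contributes $\pi+o(1)$ to the argument. The axis contributes $-\pi+o(1)$ if $I_e>0$ and $3\pi+o(1)$ if $I_e<0$. The count is the same. ∎

### 4.3 The stability criterion

The next lemma, proved in Appendix A, connects $E_j$ with (4).

**Lemma 2.** *There are $\delta_0,c_0,K>0$ such that the following hold for $0<\delta\le\delta_0$ and $0<\varepsilon\le1$.*

*(a) Problem (4) has no spectrum in $\{\operatorname{Re}\Lambda\ge0,\ |\Lambda|\ge K\}$.*

*(b) Fix $K'>K$ and let $\Omega=\{\operatorname{Re}\Lambda>-c_0,\ |\Lambda|<K'\}$. For small $\nu$, the spectrum of parity $j$ in $\Omega$ consists, with algebraic multiplicity, of the zeros of an analytic function*

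$$
E_j^\nu(\Lambda)=\sigma_\nu\Lambda-1+\kappa_\nu\,\mu\,G_j^\nu(\Lambda).
$$

*This function is real on the real axis and continuous in the parameters.*

*(c) Along any sequence with $\nu\to0$ and $(\delta,\varepsilon)$ convergent, $G_j^\nu$ is uniformly bounded and*

$$
\sigma_\nu/\sigma\to1,\qquad \kappa_\nu\to\kappa,\qquad G_j^\nu(0)\to1/D_j(0).
$$

*If also $\varepsilon\to0$, then $G_j^\nu\to1/D_j$ locally uniformly in $\Omega$.*

We call the pulse *stable* if every solution that starts sufficiently close to it in $H^1(\mathbb R)^2$ converges exponentially to one of its translates.

**Theorem 2.** *For each $\vartheta>0$ there is $\nu_0>0$ with the following property. Let $0<\delta\le\delta_0$, $0<\varepsilon\le1$ and $\nu<\nu_0$. Then the spectrum of the pulse in $\operatorname{Re}\Lambda\ge0$ is given, with multiplicity, by this table.*

| | $I_j\ge\vartheta$ | $I_j\le-\vartheta$ |
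|---|---|---|
| odd | the simple eigenvalue $0$ | the simple eigenvalue $0$ and one positive eigenvalue |
| even | none | two eigenvalues with positive real part |

*The pulse is stable if both indices are at least $\vartheta$. It is linearly unstable if either is at most $-\vartheta$.*

The theorem covers $\varepsilon\to0$ at fixed $\delta\le\delta_0$. It also covers $\delta\to0$ uniformly in $\varepsilon\in(0,1]$.

*Proof.* Suppose that an entry of the table fails along a sequence with $\nu\to0$. We may assume that $(\delta,\varepsilon)$ converges and that $\sigma\to\sigma_*\in[0,\infty]$. By Lemma 2(a), only $|\Lambda|<K$ matters. Translation invariance gives $E_o^\nu(0)=0$.

If $\sigma_*<\infty$, then $s=\sigma\nu P/b\to0$, so $E_j^\nu\to E_j$. By Lemma 1, the only zero of the limit on the imaginary axis is the simple zero of $E_o$ at the origin, and that zero does not move. Hurwitz's theorem gives the stated entry, a contradiction.

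If $\sigma_*=\infty$, then $I_j\to1$ and $E_j^\nu/\sigma_\nu\to\Lambda$. So there is just one zero to consider, and it is simple, real and close to $0$. For $j=o$ it equals $0$. For $j=e$ it is negative, because $E_e^\nu$ is increasing near $0$ and, by (8),

$$
E_e^\nu(0)\to\kappa/D_e(0)-1>0 . \tag{12}
$$

This is again a contradiction.

Finally, the linearisation of (1) is sectorial, and the nonlinearity is smooth on $H^1$. For such equations, a pulse is stable in the above sense if $0$ is a simple eigenvalue and the rest of the spectrum lies in the open left half-plane [18, §5.1]. ∎

## 5 The approach to mass conservation

### 5.1 Explicit thresholds

Since $r_o(\cdot;0)=\bar R'/P$, equations (5) and (8) give

$$
\kappa P^2=\int_0^\infty(\bar R''^2+n\bar R'^2)\,dX,\qquad M_o(0)P^2=\int_0^\infty(1+\beta n)\bar R'^2\,dX .
$$

Therefore

$$
\kappa(\beta+\sigma)P^2\,I_o=b\Delta\sqrt{\frac{\varepsilon\theta}\delta}-\int_0^\infty\big[\bar R'^2-(1-\delta)(\bar u-u_0)^2\big]dX . \tag{13}
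$$

At $\delta=\varepsilon=0$, the parameter $\eta$ can be scaled out. Let hats denote the quantities for $\eta=1$. Then

$$
\bar R(X)=\eta\hat R(X/\sqrt\eta),\quad \bar u(X)=\hat u(X/\sqrt\eta),\quad (b,P,\ell)=\sqrt\eta\,(\hat b,\hat P,\hat\ell).
$$

So (13) leads to the thresholds

$$
\eta_c=\frac{\int_0^\infty(\hat u-u_0)^2dX}{\int_0^\infty\hat R'^2\,dX},\qquad
\varepsilon_c=\frac\delta\theta\left(\frac{\eta-\eta_c}{\hat b\,\Delta}\int_0^\infty\hat R'^2\,dX\right)^2 . \tag{14}
$$

The number $\eta_c$ depends only on $\gamma$ and $u_0$.

**Theorem 3.** *Evaluate the limiting pulse at $\delta=\varepsilon=0$, and fix $\vartheta\in(0,1)$. The following hold for all sufficiently small $\delta>0$.*

*(a) The pulse is stable for every $\varepsilon\in(0,1]$ if*

$$
R_\infty-R_0+\frac{P^2}{u_c-u_0}\Big(1+\frac1{g'(u_c)}\Big)<u_+-u_0 . \tag{15}
$$

*(b) If $\eta>\eta_c$, the pulse has a positive odd eigenvalue for all $0<\varepsilon\le(1-\vartheta)\varepsilon_c$, and none for $(1+\vartheta)\varepsilon_c\le\varepsilon\le1$. For every sufficiently small non-zero speed, (1) has a travelling pulse of that speed at some $\varepsilon$ with $|\varepsilon/\varepsilon_c-1|<\vartheta$.*

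*(c) If $P>2\Delta$, as is true for large $\eta$, there are two unstable even eigenvalues when $\varepsilon/\delta$ is small and none when it is large. At some intermediate $\varepsilon$ there is a pair of non-zero imaginary eigenvalues.*

*(d) Suppose that $u_0-u_-$ is smaller than a positive constant depending only on $\gamma$. Then (14) is the whole stability boundary. The pulse is stable for all $\varepsilon\in(0,1]$ if $\eta<\eta_c$, and for $(1+\vartheta)\varepsilon_c\le\varepsilon\le1$ if $\eta>\eta_c$.*

*Proof.* Along any sequence with $\delta\to0$, we may assume that either $\sigma\to\infty$, or $\sigma$ converges and $\varepsilon\to0$. In the first case both indices tend to $1$. By Theorem 2, it therefore suffices to find their signs at $\delta=\varepsilon=0$, treating $\sigma\in[0,\infty)$ as a free parameter. Here $\beta=1$.

(a) Since $A_e>0$, equation (9) gives $\sigma\omega_e^2<1$. Hence $1+\sigma^2\omega_e^2\le1+\sigma$. At $\Lambda=0$, the maximum principle gives $0\le r_o\le r_e\le1$, and $r_e=\bar R'/P$ on $(\ell,\infty)$. So both indices are at least $1-M_e(0)/\kappa$.

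On $(0,\ell)$ we have $n\le1/g'(u_c)$ and $\bar R''\ge u_c-u_0$. The latter gives $\ell\le P/(u_c-u_0)$. Also

$$
P\int_\ell^\infty(1+n)r_e^2\,dX\le\int_\ell^\infty(1+n)\bar R'\,dX=R_\infty-R_0+u_0-u_- .
$$

Thus (15) implies $PM_e(0)<\Delta$, that is, $M_e(0)<\kappa$.

(b) The eigenvalue count follows from (13) and (14).

For the travelling pulses, fix $\delta$ and let $|\varepsilon/\varepsilon_c-1|\le\vartheta$. Write (2) as $\mathcal BZ_T=\mathcal F(Z)$, with pulse $Z_\varepsilon$. By (12) and the scalar reduction in Appendix A, the operator $\mathcal F'(Z_\varepsilon):H^2\to L^2$ is Fredholm of index zero, with kernel spanned by $Z_\varepsilon'$. Let $Z^\dagger_\varepsilon$ span the adjoint kernel and vary continuously with $\varepsilon$.

For small $\mathsf c$, the implicit function theorem solves

$$
\mathcal F(Z)+\mathsf c\,\mathcal BZ'=\xi Z_\varepsilon^\dagger,\qquad \langle Z-Z_\varepsilon,Z_\varepsilon'\rangle=0,
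$$

for $Z\in Z_\varepsilon+H^2$ and $\xi=\xi(\mathsf c,\varepsilon)$. We have $\xi(0,\varepsilon)=0$ and

$$
\xi_{\mathsf c}(0,\varepsilon)=\langle\mathcal BZ_\varepsilon',Z_\varepsilon^\dagger\rangle/\|Z_\varepsilon^\dagger\|^2 .
$$

Differentiating the factorisation (A.5) at $\Lambda=0$ shows that this is a continuous, non-vanishing multiple of $(E_o^\nu)'(0)$. By (11), that derivative is close to $(1+\sigma)I_o$, so it has opposite signs at $(1\pm\vartheta)\varepsilon_c$. The same is then true of $\xi/\mathsf c$ for small $\mathsf c\ne0$. The intermediate value theorem gives a zero of $\xi$, which is a travelling pulse of speed $\mathsf c$.

(c) At $\sigma=0$, equations (7) and (9) give $M_e(\omega_e)\ge1/(4\kappa)$. This exceeds $\kappa$ when $\kappa<1/2$, so $I_e<0$. On the other hand $I_e\to1$ as $\sigma\to\infty$. The unstable eigenvalues are bounded and vary continuously with $\varepsilon$, so they must reach the imaginary axis. By (12) they cannot do so at $0$.

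(d) It suffices to show that $I_o\ge0$ implies $I_e>0$. The numbers $\varrho=D_e(0)/\kappa$ and $\kappa\ell$ are independent of $\eta$. A trial function equal to $1$ on $(0,\ell)$ gives

$$
D_e(0)\le\frac{u_0-u_-}P+\frac{\ell}{g'(u_c)} .
$$

As $u_0\downarrow u_-$, we have $P,\ell\to0$, and hence $\varrho\to0$ and $\kappa\ell\to1$. We may therefore assume $\varrho\le1/4$ and $\kappa\ell\le2$.

Suppose that $I_e\le0$. Write $\omega=\omega_e$, $A=A_e(\omega)$, $M=M_e(\omega)$ and $\Theta=1+\sigma^2\omega^2$. Then

$$
A=\kappa(1-\sigma\omega^2)/\Theta,\qquad M\ge\kappa(1+\sigma)/\Theta\ge\kappa . \tag{16}
$$

The trial function $\min\{r_e(X;0),\exp(-\sqrt\omega\,(X-\ell)_+)\}$ gives

$$
D_e(\omega)\le(1+\omega)\varrho\kappa+\sqrt\omega+\ell\omega .
$$

Using (6) and $(t+\omega)^2\le2(t^2+\omega^2)$, we obtain

$$
A+\omega M\le2D_e(\omega)-D_e(0)\le\varrho\kappa+2(\varrho\kappa\omega+\sqrt\omega+\ell\omega). \tag{17}
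$$

Since $A\ge\varrho\kappa$ and $2\varrho\kappa\le M/2$, it follows that $M\le12\max\{\omega^{-1/2},\kappa^{-1}\}$. In the rest of this proof, $C$ is an absolute constant.

If $\omega\ge\kappa^2$, then $\kappa M\le12$. By (7) and (16), also $\Theta\le\kappa/A\le4\kappa M\le48$.

If $\omega<\kappa^2$, then (7) and (16) give $\sigma\omega\le\omega M/A\le4\omega M^2\le576$. So $\Theta\le C$. By (16) and (17),

$$
\kappa\,\Theta^{-1/2}\le(A^2+\omega^2M^2)^{1/2}\le\varrho\kappa+12\sqrt\omega .
$$

For small $\varrho$ this gives $\kappa\le C\sqrt\omega$, and so $\kappa M\le C$.

In both cases $\kappa^2(1+\sigma)\le\kappa M\Theta\le C$. However, $r_o=r_e$ on $(\ell,\infty)$, so the argument for (7) gives $M_o(0)D_e(0)\ge1/4$. Thus $I_o\ge0$ would imply $\kappa^2(1+\sigma)\ge1/(4\varrho)$. This is impossible for small $\varrho$. ∎

### 5.2 The original parameter values

The asymptotic study in [2] uses $\gamma=14$, $\eta=5.2$, $\alpha=1.5$ and $\theta=5.5$, so $u_0=3/11$. We verify (H) and (15) by hand, for every $\eta\le40$.

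Here $w=u(1+u^2)/(1+15u^2)$, and $w'$ has the sign of $1-12u^2+15u^4$. Thus $u_0$ lies on the lower branch and $1$ on the upper branch. We have

$$
w(0.18)<0.1251,\qquad w(1)=\tfrac18,\qquad w'(1)=\tfrac1{64},
$$

$$
0.1269<w(1.1)<0.12695,\qquad 0.138<w(u_0)<0.1385 .
$$

Put $R=\eta W$ and $\Xi(u)=W(15u-14\arctan u)-u^2/2$. Then $J/\eta=\Xi(h_+)-\Xi(h_-)$, and $h_\pm$ maximise $\Xi$ on their respective branches.

At $W=w(1.1)$, using $\arctan1.1-\arctan0.2>0.6355$, we find

$$
J/\eta\le\Xi(1.1)-\Xi(0.2)<0.12695\times4.603-0.585<0 .
$$

At $W=w(u_0)$, using $\arctan1.5-\arctan u_0<0.72$, we find

$$
J/\eta\ge\Xi(1.5)-\Xi(u_0)>0.138\times8.32-1.09>0 .
$$

Hence $w(1.1)<R_0/\eta<w(u_0)$. This gives

$$
u_+>1.1,\qquad 0.18<u_-<u_0,\qquad R_\infty-R_0<0.0116\,\eta .
$$

It follows that

$$
\tfrac12P^2<0.093\times0.0116\,\eta<0.0011\,\eta<\tfrac8{11}\times0.0019\,\eta<\int_{\eta/8}^{R_0}(h_+-u_0)\,dR .
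$$

So (H) holds, with $u_c>1$ and $g'(u_c)>\eta/64$. The left-hand side of (15) is less than

$$
0.0116\,\eta+\tfrac{11}8\times0.0022\,(\eta+64),
$$

which is below $0.78$ for $\eta\le40$. The right-hand side exceeds $0.82$.

For small $\delta$, the pulse at these parameter values is therefore stable for every $\varepsilon\in(0,1]$. By Theorem 3(b), increasing $\eta$ alone past $\eta_c$ destroys this property.

## 6 Conclusion

Three conclusions follow from this analysis.

First, the front pair described in [2] exists whenever (H) holds and $\varepsilon\delta$ is small. Its level is the Maxwell point and its width is given by a quadrature. Below the Maxwell curve there are no pulses.

Second, its stability is decided by the two indices (10). The distinguished limit is $\varepsilon\sim\delta$, a scale that cannot be seen in the steady profile. For $\varepsilon\gg\delta$ the pulse is always stable.

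Finally, the limit of mass conservation is singular for the dynamics as well as for the shape. When $\eta>\eta_c$, the front pair is unstable to drift however weak the turnover is. Travelling patches then occur in the two-component model, without the actin feedback used in [4].

Some questions remain open. The constant $\delta_0$ is not explicit, so the theorems do not certify a particular numerical value of $\delta$. We have not treated finite domains, the neighbourhood of the folds of $g$, or the stability of the travelling pulses.

## Appendix A. Reduction of the eigenvalue problem

We prove Lemma 2. Unmarked norms are those of $L^2(0,\infty)$, except that $\|U'\|$ is taken over $\mathbb R$. Let $V_e=H^1(0,\infty)$ and $V_o=H_0^1(0,\infty)$. All constants are uniform for small $\delta$ and $\varepsilon\in(0,1]$.

In the original variables, the linearisation is $\operatorname{diag}(\delta,1)\partial_x^2$ plus a uniformly bounded matrix. The first operator has resolvent norm at most $1/|\lambda|$ in the closed right half-plane, where $\lambda=s\Lambda$. So there is $K_0$ such that no spectrum there has $s|\Lambda|>K_0$.

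### A.1 The front mode

By (3), there are $c_1,K_1>0$ such that $f_u\le-c_1$ for $|X-\ell_\nu|\ge K_1\nu$. Put $\mathcal E(X)=\exp(-c|X-\ell_\nu|/\nu)$. Differentiating the steady equation gives

$$
Lu'=-\psi R' . \tag{A.1}
$$

Since $|u'|\le C/\nu$ and $u'(0)=0$, comparison outside the layer gives $|u'|\le C(1+\mathcal E/\nu)$.

In the variable $y=(X-\ell_\nu)/\nu$, the potential of $L$ converges locally uniformly to $f_u(U,R_0)$. The limiting operator has the simple, isolated top eigenvalue $0$, with eigenfunction $|U'|$.

Eigenfunctions of $L$ with eigenvalue above $-c_1/2$ decay exponentially in $y$, uniformly in $\nu$. They therefore converge in $L^2(dy)$, along subsequences, to eigenfunctions of the limit. Testing with a cut-off of $U'$ shows that the top eigenvalue $\zeta$ of $L$ is at least $-o(1)$. Consequently $\zeta\to0$, and the rest of the spectrum of $L$ lies below $-c$. The positive normalised eigenfunction satisfies

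$$
\phi_0\le C\nu^{-1/2}\mathcal E,\qquad \nu^{1/2}\phi_0(\ell_\nu+\nu y)\to|U'(y)|/\|U'\| .
$$

Pair (A.1) with $\phi_0$. The boundary term is zero or exponentially small, and

$$
\langle u',\phi_0\rangle\sim-\nu^{-1/2}\|U'\|,\qquad \langle\psi R',\phi_0\rangle\sim\frac{\nu^{1/2}P}{\|U'\|}\int_{u_-}^{u_+}\psi\,du .
$$

Hence $\zeta\sim\nu P/b$. Define

$$
\sigma_\nu=\frac s\zeta,\qquad \kappa_\nu=\frac1\zeta\int\phi_0\int\psi\phi_0,\qquad \chi=\frac{\phi_0}{\int\phi_0},\qquad \tilde\chi=\frac{\psi\phi_0}{\int\psi\phi_0}.
$$

Then $\sigma_\nu/\sigma\to1$ and $\kappa_\nu\to\kappa$. Both $\chi$ and $\tilde\chi$ are probability densities bounded by $C\mathcal E/\nu$.

### A.2 The remaining modes

Let $\Pi$ be the orthogonal projection onto $\phi_0^\perp$, and let $S=(s\Lambda-L)^{-1}\Pi$. For small $c_0$, the operators $S$ and $s\Lambda S$ are analytic and uniformly bounded in $\operatorname{Re}\Lambda\ge-c_0$. The energy identity then gives $\nu\|(Sh)'\|\le C\|h\|$, and likewise for $S^*$.

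Put $k=\max\{-f_u,c_1\}$ and $m=\psi/(s\Lambda+k)$. Then $|m|\le C$ and $|m'|\le C(1+\mathcal E/\nu)$. For $r\in V_j$ and $z=mr$, we have in the weak sense

$$
(s\Lambda-L)z=\psi r-\nu^2z''-(f_u+k)z .
$$

Applying $S$ gives

$$
S\psi r-mr=-\langle z,\phi_0\rangle\phi_0+\nu^2Sz''+S(f_u+k)z .
$$

The first and third terms have norm at most $C\nu^{1/2}\|r\|_\infty$, because $\phi_0$ and $f_u+k$ are localised on the scale $\nu$. By duality, the second has norm at most $C\nu\|z'\|$. Thus

$$
\|S\psi r-mr\|\le C\big(\nu\|r\|_{H^1}+\nu^{1/2}\|r\|_\infty\big). \tag{A.2}
$$

Define

$$
B=-\partial_X^2+\Lambda+\mu S\psi,\qquad B^0=-\partial_X^2+\Lambda+\mu m .
$$

Write $B[r,z]$ and $B^0[r,z]$ for their forms on $V_j$, and let $\mathcal N(r)^2=\|r'\|^2+(1+|\Lambda|)\|r\|^2$. From (A.2) and $\|r\|_\infty^2\le2\|r\|\|r'\|$, we obtain

$$
|B[r,z]-B^0[r,z]|\le C\big(\nu^2(1+|\Lambda|)\big)^{1/4}\mathcal N(r)\mathcal N(z) \tag{A.3}
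$$

whenever $\nu^2(1+|\Lambda|)\le1$. If $s|\Lambda|\le K_0$, then $\nu^2(1+|\Lambda|)\le C\delta$. This is the source of the uniformity in $\varepsilon$.

Now write $\phi=a\chi+S\psi r$. Problem (4) becomes

$$
(\sigma_\nu\Lambda-1)a=\kappa_\nu\int\tilde\chi r,\qquad Br=-\mu a\chi . \tag{A.4}
$$

Where $B$ is invertible, set $G_j^\nu=\int\tilde\chi B^{-1}\chi$. Then (A.4) reduces to $E_j^\nu a=0$.

These two eliminations are Schur complements. They factorise the operator pencil of (4) as

$$
\mathcal U(\Lambda)\,\operatorname{diag}\big(E_j^\nu(\Lambda),\mathrm{Id}\big)\,\mathcal V(\Lambda), \tag{A.5}
$$

with $\mathcal U$ and $\mathcal V$ invertible, analytic in $\Lambda$ and continuous in the parameters. Such a factorisation preserves invertibility and algebraic multiplicity [19].

### A.3 Bounded eigenvalues

We have

$$
\operatorname{Re}(\mu m)=\psi\,\frac{k+\beta s|\Lambda|^2+(\beta k+s)\operatorname{Re}\Lambda}{|s\Lambda+k|^2}\ge c
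$$

for $\operatorname{Re}\Lambda\ge-c_0$, if $c_0$ is small. After decreasing $c_0$, it follows that $\operatorname{Re}B^0[r,r]\ge c\|r\|_{H^1}^2$. By (A.3), the same holds for $B$ on $\Omega$ when $\nu$ is small. So $B$ is invertible there, which proves (b).

The functions $B^{-1}\chi$ are bounded in $H^1$, so $G_j^\nu$ is bounded. Along a subsequence they converge weakly in $H^1$ and locally uniformly. If $s\to0$ or $\Lambda=0$, then $m\to n$ boundedly and almost everywhere. The limit therefore solves

$$
-r''+(\Lambda+\mu n)r=\delta_{\rm Dirac}(X-\ell),
$$

whose unique solution in $V_j$ is $r_j/D_j$. Hence $G_j^\nu(\Lambda)\to1/D_j(\Lambda)$. When $s\to0$, Vitali's theorem makes the convergence locally uniform. This proves (c).

### A.4 Large eigenvalues

Let $\operatorname{Re}\Lambda\ge0$, $s|\Lambda|\le K_0$ and $|\Lambda|\ge K$, with $K$ large. By conjugation we may assume $\operatorname{Im}\Lambda\ge0$. Consider

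$$
\frac{B^0[r,r]}\mu=\frac{\|r'\|^2}\mu+\frac\Lambda\mu\|r\|^2+\int m|r|^2 .
$$

The first and third terms have arguments in $[-\pi/2,0]$, and the second has argument in $[0,\pi/16]$. These lie in a sector of opening less than $\pi$. So (A.3) gives, for small $\delta_0$ and $r\neq0$,

$$
|B[r,r]|\ge c\,\mathcal N(r)^2,\qquad \arg\big(B[r,r]/\mu\big)\in[-9\pi/16,\ \pi/8]. \tag{A.6}
$$

By the Lax–Milgram theorem, $B$ is invertible, and the reduction (A.5) applies.

Take $r=B^{-1}\chi$ and test with $z=(1-|\Lambda|^{1/2}|X-\ell_\nu|)_+$. We have

$$
\int\chi z\ge1-C\nu|\Lambda|^{1/2}\ge\tfrac12,\qquad \mathcal N(z)\le C|\Lambda|^{1/4}.
$$

Since $|B[r,z]|\le C\mathcal N(r)\mathcal N(z)$, it follows that $\mathcal N(r)\ge c|\Lambda|^{-1/4}$.

Moreover $\int\chi r=\overline{B[r,r]}$, and

$$
\Big|\int(\tilde\chi-\chi)r\Big|\le C\nu^{1/2}\|r'\|\le C\delta^{1/4}\mathcal N(r)^2 .
$$

Together with (A.6), and after decreasing $\delta_0$, this yields

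$$
|\mu G_j^\nu|\ge c|\Lambda|^{1/2},\qquad \arg(\mu G_j^\nu)\in[-\pi/6,\ 2\pi/3].
$$

Finally $\sigma_\nu>0$, so $\arg(\sigma_\nu\Lambda)\in[0,\pi/2]$. Therefore

$$
\operatorname{Re}\big(\exp(-i\pi/4)\,E_j^\nu(\Lambda)\big)\ge c|\Lambda|^{1/2}-1>0
$$

once $K$ is large, whatever the size of $\sigma_\nu$. This proves (a). ∎
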